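\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cb}{\square}
\newcommand{\tcb}{\widetilde{\square}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dinj}{\Delta_{\mathrm{inj}}}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\spn}{sp}

\newcommand{\block}{\par\bigskip\refstepcounter{subsubsection}\noindent\thesubsubsection.\ }
\newcommand{\blockn}{\par\bigskip}
\newcommand{\Th}[1]{\par\medskip\textbf{Theorem:} {\itshape #1}\par\medskip}
\newcommand{\Prop}[1]{\par\medskip\textbf{Proposition:} {\itshape #1}\par\medskip}
\newcommand{\Lem}[1]{\par\medskip\textbf{Lemma:} {\itshape #1}\par\medskip}
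\newcommand{\Cor}[1]{\par\medskip\textbf{Corollary:} {\itshape #1}\par\medskip}
\newcommand{\Def}[1]{\par\medskip\textbf{Definition:} {\itshape #1}\par\medskip}
\newcommand{\Dem}[1]{\par\smallskip\textbf{Proof:}\par #1\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Cubical semicategories and the Simpson conjecture for $(\infty,n)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a cubical form of Simpson's weak units conjecture for $(\infty,n)$-categories, for every $0\leqslant n\leqslant\infty$.

Take the cubical definition of a strict $\omega$-category and delete the units, that is, the degeneracies and the connections. All the composition operations remain, with strict associativity and strict interchange. We equip these structures with thin cubes, subject to filling conditions which provide weak units. We show that, with strict functors as morphisms, they have the homotopy theory of $(\infty,n)$-categories. In particular every $(\infty,n)$-category has a cubical model in which only the units are weak.

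The combinatorial input is that, in a free structure of this kind, every cube has a finest decomposition into a grid. It follows that the strict free construction is already the homotopy coherent one.
\end{abstract}

\tableofcontents

\section{Introduction}

\blockn Strict $\omega$-groupoids model very few homotopy types. M.~Kapranov and V.~Voevodsky \cite{KV} claimed that allowing weak inverses repairs this, and C.~Simpson \cite{Simpson} showed that it does not. Simpson located the obstruction in the units. His \emph{weak units conjecture} predicts that any weak higher groupoid, and more generally any weak higher category, is equivalent to one in which associativity and interchange hold strictly. J.~Kock \cite{Kock} gave one precise formulation, and A.~Joyal and Kock \cite{JK} treated simply connected $3$-types.

\blockn The first theorem valid in all dimensions is due to S.~Henry \cite{Henry}. He observed that the conjecture is really a family of statements. Strict $\omega$-categories have several equivalent presentations (globular, cubical, simplicial, \dots), and these stop being equivalent once the units are removed. He proposed to accept a non-unital theory when restoring the units gives back strict $\omega$-categories. He then proved the conjecture for $\infty$-\emph{groupoids}, for the theory whose operations are the regular compositions. His paper ends by asking for a version for $(\infty,n)$-categories, if possible with $n=\infty$, and suggests using marked objects and a comparison with complicial sets.

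C.~Chanavat and A.~Hadzihasanovic \cite{CH} have since proved, for all $n$, that a weak model built on regular directed complexes is equivalent to a semi-strict one. That work identifies the resulting homotopy theory with the classical one when $n=0$, but not with the standard theory of $(\infty,n)$-categories in general.

\blockn In this paper we prove the conjecture for the standard theory of $(\infty,n)$-categories, using the cubical presentation. By a theorem of F.~Al-Agl, R.~Brown and R.~Steiner \cite{ABS}, a strict $\omega$-category is the same as a cubical set with connections together with $k$ compositions on its $k$-cubes, satisfying a list of axioms. The units are the degeneracies and the connections. Delete them, and keep every operation and every axiom that does not mention them. We call the result a \emph{cubical semicategory}. It meets Henry's criterion by construction.

A \emph{Simpson $(\infty,n)$-category} is a cubical semicategory with a set of thin cubes which is closed under composition and satisfies the filling conditions of comical sets \cite{CKM,DKM}. These conditions only involve faces. The full definition is in \ref{def:simpson}.

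\Th{Let $0\leqslant n\leqslant\infty$. The category of Simpson $(\infty,n)$-categories and strict functors, localized at the equivalences, is equivalent to the $\infty$-category of $(\infty,n)$-categories. Every $(\infty,n)$-category is presented by a Simpson $(\infty,n)$-category whose underlying cubical semicategory is free.}

This is theorem \ref{th:main}. Weak units are not part of the structure. We prove in \ref{prop:units} that they always exist.

\blockn The theorem is not one of the two globular statements, general and regular, considered in \cite{Henry}, and we make no claim about those. A cubical composition always pastes along a whole face. Whiskering and horizontal composition of globes are expressed in cubical terms by means of units, so they are weak in our model.

\blockn Cubes have been used before to obtain strict compositions. Brown's Moore hyperrectangles in a space \cite{Brown} compose strictly, but their opposite faces have equal lengths, so open boxes cannot be filled in general. S.~Paoli's $n$-fold categories \cite{Paoli} compose strictly at the price of weakening globularity. The other ideas we borrow are credited below.

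\subsection{Sketch of the proof and plan of the paper}

\blockn We use two categories of shapes. The category $\G$ of grids encodes faces and compositions. The category $\C$ of cubes encodes faces and degeneracies. For each of them, section \ref{sec:prelim} defines a category $\Fib$ of marked presheaves of sets in which fillers exist, and an $\infty$-category $\Loc$ of marked presheaves of spaces in which fillers are unique up to a contractible choice. The objects of $\Fib(\G)$ are the Simpson categories, and those of $\Fib(\C)$ are the comical sets. The theorem is the chain
\[ \Fib(\G)[W^{-1}]\simeq\Loc(\G)\simeq\Loc(\C)\simeq\Fib(\C)[W^{-1}]\simeq\Cat_{(\infty,n)}. \]
The last equivalence is known \cite{DKM,Doherty,Loubaton}. The others are proved as follows.

\begin{itemize}
\item Section \ref{sec:free} shows that attaching generators to a free cubical semicategory is a homotopy pushout. This is a pasting theorem in the sense of \cite{Campion,Chanavat}. It holds because any two ways of cutting a cube have a common refinement, a property related to the general associativity theorem of R.~Dawson and R.~Par\'e for double categories \cite{DP}. Globular arrows lack this property: the two ways of writing a horizontal composite of $2$-cells as a vertical composite have no common refinement.

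\item Section \ref{sec:rect} deduces that $\Fib[W^{-1}]\simeq\Loc$, for $\G$ and $\C$ at once.

\item Section \ref{sec:trade} proves that $\Loc(\G)\simeq\Loc(\C)$. Both sides are monoidal and are generated by an interval, which reduces the comparison to one-dimensional data. Compositions force the existence of coherent degeneracies, as they do for the quasi-unital $\infty$-categories of Y.~Harpaz \cite{Harpaz}. Conversely, fillers give compositions. These are unique, by a coherent version of the argument which identifies the two edge categories of a double category with connections \cite{BM}.
\end{itemize}

\section{Preliminaries and definitions}\label{sec:prelim}

\blockn We fix $0\leqslant n\leqslant\infty$. By an $\infty$-category we mean an $(\infty,1)$-category. Limits and colimits of spaces are homotopy limits and colimits, and sets are discrete spaces. A map of spaces is \emph{surjective} if it is surjective on $\pi_0$.

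\subsection{Cubical semicategories}

\block\label{def:semicat} A \emph{precubical set} is a sequence of sets $X_k$ with face maps $\partial_i^\alpha:X_k\to X_{k-1}$, for $1\leqslant i\leqslant k$ and $\alpha\in\{0,1\}$, such that $\partial_i^\alpha\partial_j^\beta=\partial_{j-1}^\beta\partial_i^\alpha$ for $i<j$. To avoid shifting indices, we will let the directions of a face keep the names they have in the ambient cube.

\Def{A cubical semicategory is a precubical set with operations $x\circ_i y\in X_k$, defined for $x,y\in X_k$ such that $\partial_i^1x=\partial_i^0y$, satisfying:
\begin{enumerate}
\item $\partial_i^0(x\circ_iy)=\partial_i^0x$, $\partial_i^1(x\circ_iy)=\partial_i^1y$, and $\partial_j^\alpha(x\circ_iy)=\partial_j^\alpha x\circ_i\partial_j^\alpha y$ for $j\neq i$.
\item $(x\circ_iy)\circ_iz=x\circ_i(y\circ_iz)$.
\item For $i\neq j$, $(x\circ_iy)\circ_j(z\circ_iw)=(x\circ_jz)\circ_i(y\circ_jw)$ whenever the four inner composites are defined.
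\end{enumerate}}

\block A \emph{grid} is a list $g=(a_1,\dots,a_k)$ of positive integers, $k\geqslant0$, thought of as the product $[a_1]\times\dots\times[a_k]$. A morphism $h\to g$ is a list of non-empty subsets $S_i\subset[a_i]$ such that $h$ is the list of the numbers $|S_i|-1$ with the zeros deleted. It is thought of as the injection $h\cong\prod S_i\subset g$. This defines a category $\G$, which is monoidal under concatenation, written $\otimes$.

Let $\F\subset\G$ be the full subcategory on the cubes $\cb^k=(1,\dots,1)$. Presheaves of sets on $\F$ are precubical sets. Let $\C$ be the usual monoidal category of cubes, generated by $\F$ and the projections which forget a coordinate. It has no connections and no symmetries. The letter $\A$ will stand for either $\G$ or $\C$. A \emph{cube of} $g\in\A$ is an injective morphism $\cb^k\to g$.

A \emph{block} of $g$ is a product of non-empty intervals, and an \emph{elementary cube} is a block whose sides have length at most $1$. The elementary cubes form a precubical set $\spn g$. An \emph{array} of shape $g$ in $X$ is a map $\spn g\to X$. In a cubical semicategory, axioms 2 and 3 give every array a well defined composite. Taking faces and composing blocks then makes the arrays into a presheaf on $\G$. In this way cubical semicategories are the same as presheaves of sets on $\G$ for which $X(g)$ is the set of arrays of shape $g$.

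If $Z$ is a presheaf of spaces on $\A$ and $K$ is a precubical set, we write $Z(K)$ for the space of maps from $K$ to the restriction of $Z$ to $\F$, and $Z_k=Z(\cb^k)$. We say that $Z$ is \emph{Segal} if $Z(g)\to Z(\spn g)$ is an equivalence for all $g$. For $\A=\C$ this condition is empty.

\subsection{Thin cubes and Simpson categories}

\block A \emph{marked precubical set} has a set of distinguished cubes of positive dimension, called \emph{thin}. The letters $K,L$ denote finite marked precubical sets. The cubes of $K\otimes L$ are the pairs $x\otimes y$, and such a cube is thin when $x$ or $y$ is. The representable $\cb^k$ has no thin cubes, and $\tcb^k$ has only its top cube thin. The \emph{generating cofibrations} are the inclusions $\partial\cb^k\to\cb^k$ and the \emph{markers} $\cb^k\to\tcb^k$. Every monomorphism $K\to L$ is a finite composite of pushouts of these. The pushout-product of two markers is invertible.

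\block We write the faces of $\cb^k$ as words $w\in\{0,1,*\}^k$. The following maps come from \cite{CKM,DKM}.

\begin{itemize}
\item[(A1)] Let $\cb^k_{i,\alpha}$ be the cube in which $w$ is thin when $w_i=*$ and, on each side of position $i$, the nearest letter different from $1-\alpha$, if there is one, is $*$. We take the inclusion into $\cb^k_{i,\alpha}$ of the open box, obtained by removing the top cube and its face $\partial_i^\alpha$.
\item[(A2)] For $k\geqslant2$, start from $\cb^k_{i,\alpha}$ with all its $(k-1)$-faces other than $\partial_i^\alpha$ made thin. We take the map which makes $\partial_i^\alpha$ thin too.
\item[(A3)] Glue an edge $\partial_p^1$ of a thin square to an edge $\partial_q^0$ of another one, for $p,q\in\{1,2\}$. Each square has two paths from its first vertex to its last. Make thin the two edges of the path which avoids the glued edge. We take the map which makes the three remaining edges thin.
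\item[(A4)] The markers $\cb^k\to\tcb^k$ for $k>n$.
\end{itemize}

The only thin edge of $\cb^k_{i,\alpha}$ is the \emph{critical edge}, which has $*$ in position $i$ and $1-\alpha$ elsewhere.

Let $J$ be the closure of this set of maps under pushout-product, on either side, with generating cofibrations. A map is \emph{anodyne} if it is a finite composite of pushouts of maps in $J$. The pushout-product of an anodyne map and a monomorphism, in either order, is anodyne.

\block\Def{A marked $\A$-space is a Segal presheaf of spaces $Z$ on $\A$, together with a union of components of each $Z_k$, $k\geqslant1$, whose points are called thin. For $\A=\G$ we ask that composites of thin cubes be thin. For $\A=\C$ we ask that degenerate cubes be thin. It is strict if it takes its values in sets.}

Morphisms preserve thin cubes. For $K$ marked, $Z(K)$ denotes the space of maps which preserve thin cubes. The functor $Z(-)$ takes pushouts along monomorphisms to pullbacks.

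We define a marked $\A$-space $Z^K$ as follows. A point of $Z^K(g)$ is a map from $K$ to the precubical space $Z(g\otimes-)$ such that $c\otimes q$ is thin for every cube $c$ of $g$ and every thin cube $q$ of $K$. A $k$-cube of $Z^K$ is thin if $c\otimes q$ is thin for the top cube $c$ and every $q$. Thus $Z^K(L)=Z(L\otimes K)$, and $Z^K$ is strict when $Z$ is.

\block\Def{\begin{itemize}
\item A strict object $X$ is fibrant if $X(L)\to X(K)$ is surjective for all $K\to L$ in $J$. These objects form a category $\Fib(\A)$. A fibration is a map of strict objects with the right lifting property against $J$.
\item A marked $\A$-space $Z$ is local if $Z(L)\to Z(K)$ is an equivalence for all $K\to L$ in $J$. These objects form an $\infty$-category $\Loc(\A)$.
\item A map $Y\to Z$ of marked $\A$-spaces is a cover if
\[ Y(L)\to Y(K)\times_{Z(K)}Z(L) \]
is surjective for every generating cofibration $K\to L$, and hence for every monomorphism.
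\item A map $f:X\to Y$ in $\Fib(\A)$ is an equivalence if $X\times_YY^{\tcb^1}\to Y$ is a cover. Here the pullback uses evaluation at $0$ and the map to $Y$ is evaluation at $1$. We write $W$ for the class of equivalences.
\end{itemize}}

Covers are stable under composition and base change. For markers, the condition says that a cover reflects thinness. So $f$ is an equivalence when cubes with a prescribed boundary, and thinness of cubes, can be lifted along $f$ up to a thin cylinder.

\block\label{def:simpson}\Def{A Simpson $(\infty,n)$-category is an object of $\Fib(\G)$. Explicitly, it is a cubical semicategory with a set of thin cubes closed under composition, whose underlying marked precubical set has the right lifting property against $J$. A strict functor is a map preserving faces, compositions and thin cubes.}

\subsection{Results quoted from the literature}

\block\label{q:comical}\Th{(\cite{CKM,DKM,Doherty,Loubaton}) Marked cubical sets, without connections, carry a model structure which is monoidal for $\otimes$. Its cofibrations are the monomorphisms. The maps (A1), (A2), (A4), and the pushout-products of (A3) with boundary inclusions on both sides, are trivial cofibrations and detect the fibrant objects. Triangulation, which takes $\cb^1$ to $\Delta^1$, is a Quillen equivalence to the model structure for $n$-trivial saturated complicial sets, and the latter presents $\Cat_{(\infty,n)}$.}

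The comparison with complicial sets is proved in \cite{DKM} with connections and in \cite{Doherty} without them. The last assertion is Loubaton's theorem, and for $n=\infty$ we use his notion of $(\infty,\omega)$-category.

By monoidality, $J$ consists of trivial cofibrations and $Y^{\tcb^1}$ is a path object for every fibrant $Y$. Hence $\Fib(\C)$ is the category of fibrant objects, $W$ is its class of weak equivalences, and $\Fib(\C)[W^{-1}]\simeq\Cat_{(\infty,n)}$.

\block\label{q:semi} Let $\Dinj$ be the semi-simplicial category, which is weakly contractible. We write $|S|$ for the colimit of a semi-simplicial space $S$.
\begin{itemize}
\item[(a)] Kan semi-simplicial sets have the same homotopy theory as Kan complexes \cite{RS,HenryWeak}. In particular, on Kan objects $|-|$ preserves pullbacks along Kan fibrations, it inverts a Kan fibration exactly when that fibration is trivial, and every path between two vertices is homotopic to an edge.
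\item[(b)] Let $S\to Y$ be a map from a semi-simplicial space to a constant one, whose relative matching maps are all surjective. Then $|S|\simeq Y$. This is descent for hypercovers, see \cite[\S A.5]{SAG}.
\end{itemize}

\block\label{q:loc} Let $T:\mathcal A\to\mathcal B$ be a functor of $\infty$-categories. Suppose that for every $r\geqslant0$ the fibres of $\Fun([r],\mathcal A)\to\Fun([r],\mathcal B)$ are weakly contractible. Then $T$ is the localization at the maps which it inverts. Indeed, the hypothesis says that the Rezk nerve of $\mathcal A$, relative to these maps, is levelwise equivalent to the nerve of $\mathcal B$, and the Rezk nerve presents the localization \cite{MG}.

\block\label{q:reedy} Let $R$ be a Reedy category and $R_d$ its full subcategory of objects of degree at most $d$. For $x$ of degree $d$, let $L_x$ and $M_x$ be the latching and matching categories. Then $R_d$ is the pushout, in $\infty$-categories, of $R_{d-1}$ along the inclusions of joins $L_x\star M_x\to L_x\star\{x\}\star M_x$ \cite[\S A.2.9]{HTT}. In other words, extending a diagram to $x$ amounts to factoring the map from the latching object to the matching object.

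\subsection{Subdivided simplices}

\block Number the directions of $\cb^{m+1}$ from $0$ to $m$. The words containing at least one letter $1$ form a precubical set, which is the usual subdivision of the $m$-simplex into $m+1$ cubes. Inserting letters $0$ makes it a semi-cosimplicial object. The boundary of the simplex corresponds to the words containing a $0$, and the $j$-th horn to the words with a $0$ outside position $j$. We use two markings.
\begin{itemize}
\item In $Q^m$, all cubes of positive dimension are thin.
\item In $B^m$, all cubes of dimension at least $2$ are thin, and an edge is thin when there is a $1$ somewhere to the right of its $*$.
\end{itemize}
Note that $Q^0=B^0=\cb^0$.

\block\label{lem:horns}\Lem{The inclusion of the $j$-th horn is anodyne in $Q^m$ for $m\geqslant1$ and all $j$, and in $B^m$ for $0<j<m$.}

\Dem{Fix $l\neq j$, with $l=0$ in the case of $B^m$. The missing cubes are the words with no $0$ outside position $j$. We add them in pairs, made of a cube $w$ and one of its faces. There are two rounds, and each proceeds by increasing dimension.
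\begin{itemize}
\item First $w_j=1$ and $w_l=*$, and the face is obtained by setting $w_l=1$.
\item Then $w_j=*$, and the face is obtained by setting $w_j=0$.
\end{itemize}
Each missing cube occurs exactly once. Every other codimension one face of $w$ either has a $0$ outside position $j$ or was added earlier. So each step fills an open box.

As all cubes of dimension at least $2$ are thin, this box is an instance of (A1) as soon as its critical edge is thin. In $Q^m$ this is automatic. In $B^m$, the critical edge has $*$ in position $0$ and $1$ in position $j$ in the first round. It has $*$ in position $j$ and $1$ in position $m$ in the second round. So it is thin in both.

If the new face must be thin, we then apply (A2). This needs the other codimension one faces of $w$ to be thin, which is clear except for a square of $B^m$. In the first round, its two edges of direction $0$ are thin, and the other two are either both thin or both not thin. In the second round, all four edges are thin unless $w_m=*$, and in that case the new edge is not thin.}

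\section{Free cubical semicategories}\label{sec:free}

\blockn Markings play no role in this section.

\subsection{Cuts}

\block Let $X$ be a cubical semicategory with no cubes of dimension $\geqslant k$, and let $G$ be a set with a map to $X(\partial\cb^k)$. Define $X[G]$ by adding to $X$, as $k$-cubes, the well-formed formal composites of elements of $G$, modulo axioms 2 and 3 of \ref{def:semicat}. Faces are computed by axiom 1. This is the pushout of $X$ along $G\times\partial\cb^k\to G\times\cb^k$ in cubical semicategories.

We call $X$ \emph{free} if it is the union of a sequence $X^{(k)}=X^{(k-1)}[G_k]$ starting from $X^{(-1)}=\emptyset$. The faces of a generator may be arbitrary composites, and opposite faces need not be subdivided in the same way. The \emph{size} of a $k$-cube is the number of generators in any formal composite representing it. It is positive and additive under all compositions.

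\block An \emph{$i$-cut} of a $k$-cube $x$ is a pair $(x',x'')$ with $x=x'\circ_ix''$. It induces an $i$-cut of each face $\partial_j^\alpha x$ with $j\neq i$. If $e$ is an edge of $\cb^k$ of direction $i$, the \emph{position of the cut along $e$} is the size of the $1$-cube $x'|_e$. It lies strictly between $0$ and the size of $x|_e$.

\block\label{prop:cuts}\Prop{In a free cubical semicategory, generators have no cuts, and:
\begin{enumerate}
\item The $j$-cuts of $s\circ_jt$ are of three kinds: $(s',s''\circ_jt)$ for a $j$-cut $(s',s'')$ of $s$, the cut $(s,t)$, and $(s\circ_jt',t'')$ for a $j$-cut $(t',t'')$ of $t$.
\item For $i\neq j$, the $i$-cuts of $s\circ_jt$ are the $(s'\circ_jt',s''\circ_jt'')$, where $(s',s'')$ and $(t',t'')$ are $i$-cuts of $s$ and $t$ which induce the same cut of the common face.
\item An $i$-cut of a given cube is determined by its position along any one edge of direction $i$.
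\end{enumerate}}

\Dem{We argue by induction on the dimension $k$, assuming 3 in dimension $k-1$.

Define $Y$ to have the same cubes as $X$ in dimensions $<k$. Its $k$-cubes are the pairs $(x,S)$, where $x\in X_k$ and $S=(S_1,\dots,S_k)$, with $S_i$ an arbitrary set of $i$-cuts of $x$. The faces of $(x,S)$ are those of $x$. The composite $(s,S)\circ_j(t,T)$ is $s\circ_jt$ together with the cuts which formulas 1 and 2 produce from the members of $S$ and $T$. We claim that $Y$ is a cubical semicategory.

Consider a triple composite $s\circ_jt\circ_ju$. For both bracketings, the chosen $j$-cuts are those coming from one of the three factors and the two cuts between the factors. For $i\neq j$, the chosen $i$-cuts are the composites of triples of chosen cuts which agree on the two common faces. So $Y$ is associative.

For interchange, take a $2\times2$ array and compare the cuts chosen on the two sides of
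\[ (x\circ_py)\circ_q(z\circ_pw)=(x\circ_qz)\circ_p(y\circ_qw). \]

\emph{Case $i\notin\{p,q\}$.} A chosen $i$-cut on the left comes from chosen cuts of $x,y,z,w$ such that $(x'\circ_py')\circ_q(z'\circ_pw')$ is defined, and similarly with double primes. Then $(\partial_q^1x',\partial_q^1y')$ and $(\partial_q^0z',\partial_q^0w')$ are two $p$-cuts of the same $(k-1)$-cube. Take an edge of direction $p$ in the face $\partial_i^0$ of that cube. On this edge $x'$ and $z'$ agree with $x$ and $z$, and $\partial_q^1x=\partial_q^0z$. So the two $p$-cuts have the same position, and they are equal by 3. Hence $x',y',z',w'$ form a $2\times2$ array. Using the face $\partial_i^1$, so do $x'',y'',z'',w''$. The chosen $i$-cuts on the left are therefore the composites of the quadruples of chosen cuts which agree on all four common faces. This description is symmetric in $p$ and $q$, so it applies to the right side too.

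\emph{Case $i=p$.} A chosen $p$-cut on the left comes from chosen $p$-cuts of $x\circ_py$ and $z\circ_pw$ which agree on the common face. They have the same position along an edge of that face, and on this edge $x$ and $z$ have the same size. So they are of the same kind, in the sense of 1. If they are of the second kind, we get the cut $(x\circ_qz,y\circ_qw)$. If they are of the first kind, they come from chosen cuts of $x$ and $z$. These induce the same cut of $\partial_q^1x=\partial_q^0z$ by 3, and by interchange in $X$ the resulting cut is
\[ \bigl(x'\circ_qz',\ (x''\circ_qz'')\circ_p(y\circ_qw)\bigr). \]
Conversely, any chosen cuts of $x$ and $z$ which agree on the common face occur in this way. The third kind is symmetric. We have obtained exactly the chosen $p$-cuts of the right side. The case $i=q$ is the same with the two sides exchanged.

This proves the claim. By the universal property of $X^{(k)}$, the projection $Y\to X^{(k)}$ has a section $x\mapsto(x,S(x))$ with $S(x)$ empty on generators. Every cut $(s,t)$ of $x$ belongs to $S(x)$, because the section preserves the composite of $s$ and $t$. So $S(x)$ consists of all the cuts of $x$. This proves 1, 2 and the assertion about generators.

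We prove 3 by induction on the size, for all edges $e$ at once. Let $x=s\circ_jt$. If $j=i$, comparing the position with the size of $s|_e$ determines the kind of the cut, and we conclude by induction. Suppose $j\neq i$. Then $e$ lies in $\partial_j^0$ or in $\partial_j^1$, say in the first. By induction the position determines the cut of $s$. This determines the cut of the common face, hence a position of the cut of $t$, hence the cut of $t$.}

\block\label{cor:finest} An array of shape $(a_1,\dots,a_k)$ with composite $x$ determines $a_i-1$ distinct $i$-cuts of $x$ for each $i$. We call them the cuts of the array.

\Cor{A cube $x$ of a free cubical semicategory has finitely many cuts. For every set $\Gamma$ of cuts of $x$, in any directions, there is a unique array with composite $x$ whose set of cuts is $\Gamma$.}

\Dem{Finiteness follows from \ref{prop:cuts}.3. For the rest we use induction on the dimension and then on the cardinality of $\Gamma$, the empty case being clear. Choose a $j$-cut $(s,t)\in\Gamma$. Every other $j$-cut in $\Gamma$ comes from a cut of $s$ or of $t$. Every $i$-cut in $\Gamma$ with $i\neq j$ comes from a cut of $s$ and a cut of $t$ which agree on the common face. By \ref{prop:cuts}.3 these cuts of $s$ and $t$ are unique, and each of them determines the cut of $x$ it comes from. We obtain sets $\Gamma_s$ and $\Gamma_t$ smaller than $\Gamma$, hence arrays with composites $s$ and $t$.

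On the common face these two arrays have the same composite and the same cuts, so they coincide there by uniqueness in lower dimension. Their juxtaposition is an array with set of cuts $\Gamma$. Conversely, any such array splits at $(s,t)$ into two arrays with sets of cuts $\Gamma_s$ and $\Gamma_t$, which gives uniqueness.}

\subsection{The coherence theorem}

\block\label{th:coherence}\Th{Let $X$ be a free cubical semicategory. Then $X^{(k)}$ is the pushout of $X^{(k-1)}$ along $G_k\times\partial\cb^k\to G_k\times\cb^k$ in the $\infty$-category of Segal presheaves of spaces on $\G$.}

\Dem{For a grid $g$, let $\partial g$ be the subpresheaf of the representable $g$ which is the union of its proper blocks. The morphisms $h\to g$ outside $\partial g$ are those for which every $S_i$ contains both $0$ and $a_i$. Every morphism to $g$ factors through a smallest block. So $\partial g$ is the colimit, in presheaves of spaces, of the poset of proper blocks $b$, and likewise $\bigcup_b\spn b$ is the colimit of the $\spn b$. For a Segal presheaf $Z$ we get
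\[ \Map(\partial g,Z)\simeq\lim_bZ(b)\simeq\lim_bZ(\spn b)\simeq Z\Bigl(\bigcup_b\spn b\Bigr). \]
If $g=\cb^k$, this union is $\partial\cb^k$. Otherwise it is $\spn g$, and then $\Map(g,Z)\to\Map(\partial g,Z)$ is an equivalence.

Let $F_s\subset X^{(k)}$ be the subpresheaf consisting of the arrays of dimension $<k$ and of the $k$-dimensional arrays whose composite has size at most $s$. Thus $F_0=X^{(k-1)}$. Let $x$ be a $k$-cube of size $s$, and let $g_x\to X^{(k)}$ be the array given by the set of all cuts of $x$. It sends $\partial g_x$ into $F_{s-1}$, because a proper block has lower dimension or a composite of smaller size. By \ref{cor:finest}, it induces a bijection from the morphisms to $g_x$ outside $\partial g_x$ to the arrays with composite $x$.

Therefore $F_s$ is the pushout of $F_{s-1}$ along the maps $\partial g_x\to g_x$, for $x$ of size $s$. These are monomorphisms, so this is also a pushout of presheaves of spaces. For $s=1$ we are attaching the generators. For $s\geqslant2$ each $x$ has a cut, so $g_x$ is not a cube and $\Map(F_s,Z)\simeq\Map(F_{s-1},Z)$. Passing to the limit gives $\Map(X^{(k)},Z)\simeq\Map(F_1,Z)$ for every Segal $Z$, which is the statement.}

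\section{Strict objects and local objects}\label{sec:rect}

\blockn In this section $\A$ is either $\G$ or $\C$. Our goal is to identify $\Fib(\A)[W^{-1}]$ with $\Loc(\A)$.

\subsection{Strict resolutions}

\block\label{prop:resolution}\Prop{Let $\mathcal K$ be a small ordinary category and $Y$ a functor from $\mathcal K$ to marked $\A$-spaces. There is a functor $X$ from $\mathcal K$ to strict objects and a natural map $X\to Y$ which is objectwise a cover. If $\A=\G$, each $X(\kappa)$ can be taken free.}

\Dem{We ignore the markings at first, and build maps $X^{(k)}\to Y$ by induction, starting from $X^{(-1)}=\emptyset$. Consider the functor from $\mathcal K$ to spaces
\[ E=X^{(k-1)}(\partial\cb^k)\times_{Y(\partial\cb^k)}Y_k. \]
Choose an objectwise surjective map $G_k\to E$, with $G_k$ a coproduct of corepresentable functors. Since $\mathcal K$ is an ordinary category, $G_k$ takes its values in sets. Let $X^{(k)}$ be the objectwise strict pushout of $X^{(k-1)}$ along $G_k\times\partial\cb^k\to G_k\times\cb^k$.

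It is also the pushout in Segal presheaves of spaces. For $\C$, this is because it is a pushout of presheaves along a monomorphism. For $\G$, it is theorem \ref{th:coherence}. So $G_k\to E$ gives an extension $X^{(k)}\to Y$, natural in $\mathcal K$.

Let $X$ be the union of the $X^{(k)}$. Its cubes of dimension at most $k$ are those of $X^{(k)}$, so the cover condition holds for boundary inclusions. Finally, declare a cube of $X$ thin when its image is. This makes $X$ a strict marked object and $X\to Y$ a cover.}

\subsection{The local object attached to a fibrant object}

\block For a marked $\A$-space $Y$, let $TY$ be the presheaf $g\mapsto|Y^{Q^\bullet}(g)|$. As $Q^0$ is a point, there is a natural map $\eta:Y\to TY$. We call thin the components of $(TY)_k$ which contain the image of a thin cube of $Y$.

\block\label{lem:T}\Lem{If $X$ is fibrant, then $TX$ is a local marked $\A$-space, $TX(K)\simeq|X(K\otimes Q^\bullet)|$ for all $K$, and $\eta:X\to TX$ is a cover.}

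\Dem{By \ref{lem:horns} and the pushout-product property, for every monomorphism $K\to L$ the map
\[ X(L\otimes Q^\bullet)\to X(K\otimes Q^\bullet) \]
is a Kan fibration of Kan semi-simplicial sets. It is trivial when $K\to L$ is anodyne. For a marker it is injective, and so it is an inclusion of connected components. Hence the thin part of $(TX)_k$ is $|X(\tcb^k\otimes Q^\bullet)|$.

By \ref{q:semi}(a), the functor $K\mapsto|X(K\otimes Q^\bullet)|$ takes pushouts along monomorphisms to pullbacks. Its natural map to $TX(K)$ is an equivalence for $K=\emptyset$, $\cb^k$ and $\tcb^k$. By induction on the dimension and the cells, it is an equivalence for all $K$.

Taking $K=\spn g$ shows that $TX$ is Segal. Every component of $TX(K)$ contains a point of $X(K)$, so the closure condition on thin cubes passes from $X$ to $TX$. Taking $K\to L$ in $J$ shows that $TX$ is local.

Finally, a point of $X(K)\times_{TX(K)}TX(L)$ is represented by a vertex $a\in X(K)$, a vertex $b\in X(L)$, and an edge from $a$ to the restriction of $b$. Lifting this edge along the Kan fibration gives an extension of $a$ in the required component. So $\eta$ is a cover.}

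\block\label{lem:cover}\Lem{Let $Z$ be local. Then $\eta:Z\to TZ$ is an equivalence. If $X$ is strict and $p:X\to Z$ is a cover, then $X$ is fibrant and $Tp$ is an equivalence.}

\Dem{By \ref{lem:horns}, the inclusions $Q^0\to Q^m$ of the vertices of the simplex are anodyne. So $Z^{Q^\bullet}$ sends every map to an equivalence. As $\Dinj$ is weakly contractible, this diagram is constant, which gives the first assertion.

For $K\to L$ in $J$, the cover condition says that $X(L)\to X(K)\times_{Z(K)}Z(L)\simeq X(K)$ is surjective. So $X$ is fibrant.

The cover condition for $K\otimes\partial Q^m\to K\otimes Q^m$ says that the relative matching maps of $X(K\otimes Q^\bullet)\to Z(K\otimes Q^\bullet)$ are surjective. The target is constant, so $TX(K)\simeq Z(K)$ by \ref{q:semi}(b) and \ref{lem:T}. This holds for all $K$, so $Tp$ is an equivalence of marked $\A$-spaces.}

\block\label{cor:reflection}\Cor{Let $X$ be fibrant. For every local $Z$, the map $\eta$ induces an equivalence $\Map(TX,Z)\simeq\Map(X,Z)$. A map $X\to Z$ is a cover if and only if the corresponding map $TX\to Z$ is an equivalence.}

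\Dem{Consider $T$ as an endofunctor of the $\infty$-category of objects which are fibrant or local. By the two lemmas, $\eta T$ and $T\eta$ are equivalences. So $T$ is a reflection onto the local objects \cite[5.2.7.4]{HTT}. The second assertion follows from \ref{lem:cover} in one direction and from \ref{lem:T} in the other.}

\block\label{lem:W}\Lem{A map $f$ of $\Fib(\A)$ is in $W$ if and only if $Tf$ is an equivalence.}

\Dem{Let $p:X\to Y$ be a fibration between fibrant objects. If $p$ is a cover, so is $\eta p$, and $Tp$ is an equivalence by \ref{cor:reflection}. Conversely, suppose that $Tp$ is an equivalence, and let $K\to L$ be a monomorphism. Then
\[ X(L\otimes Q^\bullet)\to X(K\otimes Q^\bullet)\times_{Y(K\otimes Q^\bullet)}Y(L\otimes Q^\bullet) \]
is a Kan fibration between Kan objects which $|-|$ inverts. So it is surjective on vertices, and $p$ is a cover.

Now let $f:X\to Y$ be arbitrary, let $P=X\times_YY^{\tcb^1}$, and let $q:P\to Y^{\tcb^1}$ be the projection. The evaluations $e_0,e_1:Y^{\tcb^1}\to Y$ are covers, because the endpoints of $\tcb^1$ are anodyne. So $P\to X$ is a cover as well. Hence $T$ inverts $f$ if and only if it inverts $q$, if and only if it inverts $e_1q$. The map $e_1q$ is a fibration, being a base change of $(e_0,e_1)$ followed by $X\times Y\to Y$. So $T$ inverts it exactly when it is a cover.}

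\subsection{The localization}

\block\label{th:rect}\Th{The functor $T$ induces an equivalence $\Fib(\A)[W^{-1}]\simeq\Loc(\A)$.}

\Dem{We apply \ref{q:loc} and \ref{lem:W}. Fix $Z:[r]\to\Loc(\A)$. By \ref{cor:reflection} and \ref{lem:cover}, the fibre over $Z$ is the $\infty$-category $\mathcal R$ of strict $[r]$-diagrams equipped with an objectwise cover to $Z$. By \ref{prop:resolution} it has an object $D_0$.

Let $D:\mathcal P\to\mathcal R$ be a diagram indexed by a finite poset. Apply \ref{prop:resolution} to $\mathcal K=\mathcal P\times[r]$ and $Y=D\times_ZD_0$. The composite $X\to Y\to Z$ is objectwise a cover. So $X$ is a diagram $\mathcal P\to\mathcal R$, with natural maps to $D$ and to the constant diagram at $D_0$. Hence $D$ is null-homotopic on classifying spaces.

Every map from a sphere to the classifying space of $\mathcal R$ is represented by such a diagram, with $\mathcal P$ an iterated subdivision of the boundary of a simplex. So $\mathcal R$ is weakly contractible.}

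\section{Compositions and degeneracies}\label{sec:trade}

\blockn We now compare $\Loc(\G)$ and $\Loc(\C)$. The functors in both directions will leave the underlying marked precubical space unchanged.

\subsection{Monoidal structures}

\block Let $\A^+$ be the category of pairs $(g,t)$, where $g\in\A$ and $t$ is a set of cubes of $g$ of positive dimension. A morphism $(g,t)\to(g',t')$ is a map $f:g\to g'$ such that, for each $c\in t$, either $fc\in t'$ or $fc$ is not injective. This category is monoidal, with $c\otimes c'$ selected when $c$ or $c'$ is. A marked $\A$-space $Z$ defines a presheaf on $\A^+$, in which $Z(g,t)\subset Z(g)$ is the union of the components where the cubes of $t$ are thin.

This embeds $\Loc(\A)$ fully faithfully in presheaves of spaces on $\A^+$. The image is defined by the following conditions:
\begin{itemize}
\item the maps $Z(\tcb^k)\to Z(\cb^k)$ are monomorphisms, and $Z(g,t)$ is the intersection of their pullbacks along the $c\in t$;
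\item the Segal condition, the closure condition on thin cubes, and locality.
\end{itemize}
Each condition asks that a map between limits of values of $Z$ be invertible. So $\Loc(\A)$ is an accessible localization of the presheaf category.

It is stable under the two internal homs of the Day convolution. It suffices to check this on a representable $(h,s)$. For $s=\emptyset$, one of the internal homs from $(h,s)$ to $Z$ is $Z^{\spn h}$. In general it is the pullback of this object along one map $Z^{\tcb^l}\to Z^{\cb^l}$ for each element of $s$. All these objects are local, by the pushout-product property. The other internal hom is treated symmetrically.

Hence $\Loc(\A)$ is monoidal, its tensor product preserves colimits in each variable, and the localization is monoidal \cite[2.2.1.9 and \S4.8.1]{HA}. In particular there is a \emph{canonical} monoidal functor $\A\to\Loc(\A)$.

We write $\langle K\rangle$ for the object of $\Loc(\A)$ corepresenting $Z\mapsto Z(K)$. The functor $\langle-\rangle$ preserves pushouts along monomorphisms, inverts anodyne maps, and takes markers to epimorphisms. Since $Z^L$ is an internal hom, $\langle K\rangle\otimes\langle L\rangle\simeq\langle K\otimes L\rangle$. We put $\one=\langle\cb^0\rangle$, which is the unit, and $I=\langle\cb^1\rangle$.

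\block\label{lem:extension} Let $\A,\Bb\in\{\G,\C\}$, and let $F:\A\to\Loc(\Bb)$ be a monoidal functor extending the canonical one on $\F$. For $Z\in\Loc(\Bb)$, the presheaf $F^*Z=\Map(F-,Z)$ has the same underlying precubical space as $Z$. We give it the same thin cubes.

\Lem{Suppose that $F^*Z$ is a marked $\A$-space for all $Z$. Then $F^*$ is a functor $\Loc(\Bb)\to\Loc(\A)$, and it has a monoidal left adjoint $F_!$ extending $F$.}

\Dem{Locality only depends on the marked precubical space, so $F^*Z$ is local. Let $Fg\to F(g,t)$ be the pushout of the markers along the maps $Fc$, for $c\in t$. It is an epimorphism, and $F(g,t)$ corepresents $Z\mapsto(F^*Z)(g,t)$. So for each morphism $(g,t)\to(g',t')$, the map $Fg\to Fg'$ descends to these quotients.

The pushout-product of two markers is invertible. Hence $F(g,t)\otimes F(g',t')$ is the pushout of $F(g,t)\otimes Fg'$ and $Fg\otimes F(g',t')$ under $Fg\otimes Fg'$. The Segal condition gives $Fg'\simeq\langle\spn g'\rangle$. So a map $Fg\otimes Fg'\to Z$ factors through $F(g,t)\otimes Fg'$ exactly when $c\otimes c'$ is thin for all $c\in t$ and all elementary cubes $c'$ of $g'$. By the closure condition, this then holds for all cubes $c'$ of $g'$. The other factor is symmetric. Thus $F(g,t)\otimes F(g',t')$ and $F((g,t)\otimes(g',t'))$ are the same quotient of $Fg\otimes Fg'$.

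The pairs consisting of an object $g\in\A$ and an epimorphism out of $Fg$ form a monoidal $\infty$-category. It is faithful over $\A$, hence an ordinary monoidal category. The two previous paragraphs define a monoidal functor from $\A^+$ to it, the coherence conditions being automatic by faithfulness. Taking targets gives a monoidal functor $\A^+\to\Loc(\Bb)$ extending $F$.

Its colimit-preserving extension to presheaves is monoidal and has right adjoint $F^*$. As $F^*$ lands in $\Loc(\A)$, this extension factors monoidally through the localization.}

\block\label{lem:james} Let $\F_1$, $\G_1$ and $\C_1$ be the full subcategories of objects with at most one direction, pointed by the unit. Thus $\F_1$ is a pair of parallel arrows, $\G_1=\Dinj$ and $\C_1=\Delta_{\leqslant1}$.

\Lem{For $R=\F,\G$ or $\C$, the category $R$ is the free monoidal $\infty$-category on the pointed $\infty$-category $R_1$.}

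\Dem{The free monoid on a pointed object is given by the James construction \cite[\S3.1.3]{HA}. It is the colimit of the powers $R_1^k$ over the category of finite ordinals and increasing injections, which act by inserting the base point. We must show that the tensor product functors $R_1^k\to R$ exhibit $R$ as this colimit.

The categories $R_1^k$ and $R$ are Reedy categories, with degree $\sum a_i$. The functors $R_1^k\to R$ and the insertions preserve the degree. They induce isomorphisms on latching and matching categories, because a subobject or a degeneracy of a tensor product is chosen factor by factor, and the unit has no proper ones.

We show by induction on $d$ that the colimit of the $(R_1^k)_d$ is $R_d$. By \ref{q:reedy}, passing from degree $d-1$ to degree $d$ attaches one cell for each object of degree $d$, naturally in $k$. Fix $g\in R$ of degree $d$ with $l$ directions. The objects of $R_1^k$ over $g$ correspond to the increasing injections $l\to k$. As a functor of $k$ this set is corepresentable, so its colimit is a point. Hence the colimit acquires exactly one cell for each $g$, attached as in $R_d$.}

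\subsection{Degeneracies from compositions}

\block\label{prop:terminal}\Prop{In both $\Loc(\C)$ and $\Loc(\G)$, the unit $\one$ is terminal.}

\Dem{For $\C$, the representable $\cb^0$ is the terminal marked presheaf.

For $\G$, the classifying space functor preserves colimits and finite products. By \ref{lem:james}, the classifying space of $\G$ is the James construction on that of $\Dinj$, so it is contractible.

Let $Z$ be local. Let $Z^\sharp(g)\subset Z(g)$ be the space of arrays all of whose elementary cubes of positive dimension are thin. As thin cubes are closed under composition, $Z^\sharp$ is a subpresheaf. The space of maps from the terminal object to $Z$ is $\lim_gZ^\sharp(g)$.

The fully marked $\spn g$ is a tensor product of strings of thin edges, so the inclusion of any vertex into it is anodyne. Hence $Z^\sharp$ inverts every map $\cb^0\to g$, and therefore every map of $\G$. Since $\G$ is weakly contractible, the limit is $Z^\sharp(\cb^0)=Z_0=\Map(\one,Z)$.}

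Compositions are essential here. The classifying space of $\F$ is the James construction on a circle, that is $\Omega S^2$ (compare \cite{FRS}), so the proposition would fail with faces alone.

\block\label{def:Phi} Let $\mathcal D$ be $\Loc(\C)$ or $\Loc(\G)$. By \ref{q:reedy}, an extension of $\one\rightrightarrows I$ to $\C_1$ is a map $I\to\one$ under $\one\sqcup\one$. By \ref{prop:terminal} the space of these is contractible. So by \ref{lem:james}, \emph{the canonical functor $\F\to\mathcal D$ has an essentially unique monoidal extension to $\C$.}

Let $F:\C\to\Loc(\G)$ be this extension. The map $I\to\one$ factors through $\langle\tcb^1\rangle$. So each degeneracy map factors through some $\langle\cb^{i-1}\otimes\tcb^1\otimes\cb^{k-i}\rangle$, whose top cube is thin. Hence the degenerate cubes of $F^*Z$ are thin, and \ref{lem:extension} gives a functor
\[ \Phi=F^*:\Loc(\G)\to\Loc(\C) \]
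with a monoidal left adjoint $F_!$.

\subsection{Compositions from fillers}

\block By \ref{lem:james}, a functor $A:\Dinj\to\mathcal D$ extending $\one\rightrightarrows I$ corresponds to a monoidal functor $H_A:\G\to\mathcal D$ extending the canonical one on $\F$.

\Def{We call $A$ a composition structure if $H_A^*Z$ is a marked $\G$-space for every $Z\in\mathcal D$.}

This asks that $A^a$ be a string of $a$ copies of $I$, and that the resulting compositions preserve thin cubes. The canonical functor gives a composition structure in $\Loc(\G)$.

\block\label{prop:B} The object $B^1$ consists of an edge $1*$ from $10$ to $11$ and a thin edge $*1$ from $01$ to $11$. The inclusion of the first edge is anodyne. Collapsing the second gives an inverse equivalence $\langle B^1\rangle\to I$ in $\Loc(\C)$, compatible with the two maps from $B^0$.

\Prop{With this identification, $\langle B^\bullet\rangle$ is a composition structure in $\Loc(\C)$.}

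\Dem{The inclusion of the spine of a semi-simplicial simplex is a composite of pushouts of inner horn inclusions. So by \ref{lem:horns}, $\langle B^a\rangle$ is a string of $a$ copies of $I$. The tensor product preserves colimits, and the Segal condition follows.

A composable pair of $k$-cubes in direction $i$ is a map $\cb^{i-1}\otimes B^2\otimes\cb^{k-i}\to Z$. Call an edge $e$ of $B^2$ \emph{good} if the top cube of $\cb^{i-1}\otimes e\otimes\cb^{k-i}$ is thin in $Z$. Thin edges are good. The two factors correspond to the edges $1{*}0$ and $01{*}$, and their composite to $10{*}$. We must show that if the first two are good, so is the third.

Take a square $\sigma$ of $B^2$ and $\alpha\in\{0,1\}$ such that the edge $\partial_2^{1-\alpha}\sigma$ is thin. We claim that if its three edges other than $\partial_1^\alpha\sigma$ are good, then so is $\partial_1^\alpha\sigma$. Consider the $(k+1)$-cube $\cb^{i-1}\otimes\sigma\otimes\cb^{k-i}$. A thin face $w$ of $\cb^{k+1}_{i,\alpha}$ has $w_i=*$ and $w_{i+1}\neq\alpha$. Its component in $\sigma$ is then $\sigma$ or $\partial_2^{1-\alpha}\sigma$, so it is thin in $Z$. A $k$-dimensional face other than $\partial_i^\alpha$ has as its component either $\sigma$ or one of the three good edges, so it is thin too. The claim follows from (A2).

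Apply the claim to $\sigma={*}1{*}$ with $\alpha=1$. The edges ${*}10$ and ${*}11$ are thin and $01{*}$ is good, so $11{*}$ is good. Then apply it to $\sigma=1{*}{*}$ with $\alpha=0$. The edge $1{*}1$ is thin and $1{*}0$ and $11{*}$ are good, so $10{*}$ is good.}

Let $H:\G\to\Loc(\C)$ be the corresponding monoidal functor. By \ref{lem:extension} we get
\[ \Psi=H^*:\Loc(\C)\to\Loc(\G), \]
with a monoidal left adjoint $H_!$.

\subsection{Uniqueness of compositions}

\block\label{prop:unique}\Prop{Let $A$ and $A'$ be composition structures in $\Loc(\G)$. There is an equivalence of functors $A\simeq A'$ whose component at $[1]$ is homotopic to the identity of $I$.}

\Dem{For $a\geqslant0$, define a marked precubical set $M^a$ as follows. Its vertices are the pairs $(i,j)$ with $-1\leqslant i,j\leqslant a$, except $(-1,-1)$. Its edges and squares are the elementary ones spanned by these vertices. All squares are thin, and an edge is thin when $\max(i,j)$ has the same value at both ends. Thus the horizontal edge ending at $(i,j)$ is thin when $i\leqslant j$, and the vertical one when $j\leqslant i$.

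\emph{The inclusion of the row $j=-1$ is anodyne.} We add the rows $j=0,\dots,a$ in turn. For row $j$, first add the thin vertical edge ending at $(j,j)$.

Then, for $i=j+1,\dots,a$, add the thin vertical edge ending at $(i,j)$, and fill the square with last vertex $(i,j)$, whose top edge is missing. The critical edge is the left one, which is thin.

Then, for $i=j,\dots,0$, add the thin horizontal edge ending at $(i,j)$. Unless $(i,j)=(0,0)$, fill the square with last vertex $(i,j)$, whose left edge is missing. The critical edge is the top one, which is thin.

Each thin edge comes with one new vertex, and none of the edges added by filling a square is thin in $M^a$. So every step is a pushout of a map (A1). By symmetry, the inclusion of the column $i=-1$ is anodyne too.

\emph{The objects $\langle M^a\rangle$ form a semi-cosimplicial object.} Let $A_+^a$ be the value of $A$ on the ordered set $\{-1\}\cup[a]$, and similarly for $A'$. The pushout
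\[ N^a=(A_+^a\otimes A'^a)\sqcup_{A^a\otimes A'^a}(A^a\otimes A'^a_+) \]
is a functor of $[a]\in\Dinj$. The vertex $-1$ gives natural maps $A^a\to N^a\leftarrow A'^a$. By the Segal conditions, $N^a$ is given by the precubical set $M^a$ without its marking, and these two maps are the row and the column above.

So $N^a\to\langle M^a\rangle$ is an epimorphism, and it is enough to check that each injection $f:[a]\to[b]$ descends to these quotients. Put $f(-1)=-1$. The map $f$ sends a square to the composite of a rectangle of squares of $M^b$, composed horizontally using $A$ and vertically using $A'$. It sends a thin edge to the composite of a string of edges along which $\max(i,j)$ is constant. These composites are thin, because $A$ and $A'$ are composition structures.

We thus have natural equivalences $A^a\to\langle M^a\rangle\leftarrow A'^a$, hence an equivalence $\theta_{A,A'}:A\to A'$. Its component at $[1]$ is obtained from two edges of $M^1$, so its homotopy class does not depend on $A$ or $A'$. Therefore $\theta_{A,A'}\circ\theta_{A,A}^{-1}$ has the required property.}

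\block\label{th:trade}\Th{The functors $\Phi$ and $\Psi$ are inverse equivalences between $\Loc(\G)$ and $\Loc(\C)$.}

\Dem{We have $\Phi\Psi=(H_!F)^*$, and $H_!F:\C\to\Loc(\C)$ is a monoidal extension of the canonical functor on $\F$. By \ref{def:Phi} it is equivalent, relative to $\F$, to the canonical functor on $\C$. So $\Phi\Psi$ is equivalent to the identity.

We have $\Psi\Phi=(F_!H)^*$. This functor takes its values in marked $\G$-spaces, so $F_!H:\G\to\Loc(\G)$ comes from a composition structure. Proposition \ref{prop:unique} gives an equivalence between this structure and the canonical one. It respects base points because $\one$ is terminal. By \ref{lem:james}, it extends to a monoidal equivalence between $F_!H$ and the canonical functor.

We obtain an equivalence of presheaves $\Psi\Phi Z\simeq Z$, natural in $Z$. On $k$-cubes it is induced by the $k$-th tensor power of the component at $[1]$, so it is homotopic to the identity of $Z_k$. Hence it preserves and reflects thin cubes.}

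\section{The Simpson conjecture}

\subsection{Semi-strictification and weak units}

\block\label{th:main}\Th{For every $0\leqslant n\leqslant\infty$, the category of Simpson $(\infty,n)$-categories and strict functors, localized at the equivalences, is equivalent to $\Cat_{(\infty,n)}$. Every $(\infty,n)$-category is presented by a Simpson $(\infty,n)$-category whose underlying cubical semicategory is free.}

\Dem{By \ref{th:rect}, \ref{th:trade}, \ref{th:rect} again and \ref{q:comical},
\[ \Fib(\G)[W^{-1}]\simeq\Loc(\G)\simeq\Loc(\C)\simeq\Fib(\C)[W^{-1}]\simeq\Cat_{(\infty,n)}. \]
Given $Z\in\Loc(\G)$, proposition \ref{prop:resolution} gives a cover $X\to Z$ with $X$ free. By \ref{lem:cover}, $X$ is a Simpson category and $TX\simeq Z$.}

The map $X\to TX\simeq\Psi\Phi TX$ is a map of presheaves on $\G$. So the strict compositions of $X$ agree, coherently, with the compositions of lax cubes in the $(\infty,n)$-category which $X$ presents.

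\block\label{prop:units} It remains to justify the expression ``weak units''. Two $k$-cubes of $X$ are \emph{homotopic} if they are the two ends of a map $\cb^k\otimes\tcb^1\to X$.

\Prop{Let $X$ be a Simpson $(\infty,n)$-category. One can choose degeneracy operators $\varepsilon_i$ which make $X$ an object of $\Fib(\C)$ presenting the same $(\infty,n)$-category, and such that both $x\circ_i\varepsilon_i\partial_i^1x$ and $\varepsilon_i\partial_i^0x\circ_ix$ are homotopic to $x$, for every cube $x$ and every direction $i$.}

\Dem{Put $Z=TX$. We choose the degeneracies by induction on the dimension, together with an extension of $\eta$ to a map of cubical spaces $X\to\Phi Z$. By \ref{q:reedy}, the $k$-th step consists in lifting a map out of the latching object of $X$ along
\[ X_k\to X(\partial\cb^k)\times_{Z(\partial\cb^k)}Z_k. \]
By the Eilenberg--Zilber lemma this latching object is a set, namely the set of formal degeneracies of the lower non-degenerate cubes. The displayed map is surjective, so the lift exists. As $\eta$ reflects thinness, $X$ becomes a marked cubical set. It presents $\Phi Z$ by \ref{lem:cover}.

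Let $\rho:I\to I\sqcup_\one I\to I$ be the composition map followed by the collapse of one of the two edges. The images in $Z_k$ of the two composites in the statement are obtained from $\eta x$ by precomposing with such a $\rho$ in the $i$-th tensor factor. The map $\rho$ fixes the two endpoints up to homotopy, and this implies that it is homotopic to the identity. Indeed, for $n=0$ the object $I$ is terminal. For $n>0$ it corresponds by \ref{q:comical} to the complicial set $\Delta^1$, which is fibrant, and whose only endomorphism fixing both vertices up to homotopy is the identity.

So both composites lie in the component of $\eta x$. By \ref{prop:terminal}, $Z(\cb^k\otimes\tcb^1)\to Z_k\times Z_k$ is equivalent to the diagonal. The required homotopies therefore exist in $Z$, and they lift to $X$ because $\eta$ is a cover.}

\subsection{Further questions}

\block We have compared localizations without constructing a model structure on marked cubical semicategories. We expect the Simpson categories to be the fibrant objects of a weak model structure in the sense of \cite{HenryWeak}, whose cofibrant objects are the free ones.

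\block The degeneracies of \ref{prop:units} satisfy the cubical identities, but no equation involving compositions. In the model of \cite{CH}, the unit on a composite is a composite of units. We do not know whether the corresponding cubical equation can be imposed without changing the homotopy theory.

\block The step of the proof which makes compositions strict is the common refinement property \ref{cor:finest}. It would be interesting to know for which larger families of pasting operations theorem \ref{th:coherence} remains true. The first case to examine is that of all tilings of a box by boxes, including those, such as the pinwheel of \cite{DP}, which cannot be obtained by binary cuts.

\end{document}
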